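\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Si}{\Sigma}
\newcommand{\oS}{\overline{\Sigma}}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lc}{\mathbin{\llcorner}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
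\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\textbf{A short proof of Zhou's theorem on the min-max hypersurface in positive Ricci curvature}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of X.~Zhou's description of the Morse index, area and multiplicity of the Almgren--Pitts min-max hypersurface in a closed orientable manifold $M^{n+1}$ of positive Ricci curvature. The proof covers every $n\geq 2$ and allows singularities. It also excludes the non-orientable alternative in Zhou's theorem, and so recovers the later results of Ketover--Marques--Neves and Ram\'{\i}rez-Luna.

The main saving is in the passage from sweepouts that are continuous in volume to discrete sweepouts that are fine in mass. We do this by cutting and pasting sets in small balls. Concentration of mass requires no separate treatment.
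\end{abstract}

\section{Introduction}

Let $(M^{n+1},g)$ be a connected, closed, oriented Riemannian manifold with $n\geq 2$. The fundamental class of $M$ determines a homotopy class $\Pi_M$ of one-parameter families of integral cycles \cite{AF62}. By the work of Almgren, Pitts \cite{P81} and Schoen--Simon \cite{SS81}, its width $\bL(\Pi_M)$ is the area, counted with multiplicity, of a minimal hypersurface whose singular set has codimension at least $7$. This is the \emph{min-max hypersurface}.

Suppose that $\Ric_g>0$. After work of Marques--Neves \cite{MN11} in dimension three, Zhou determined the index, area and multiplicity of the min-max hypersurface, first for $n\leq 6$ \cite{Z15} and then for all $n$ \cite{Z17}. His theorem leaves two alternatives, one of which is a doubled non-orientable hypersurface. Building on Zhou's theorem, Ketover--Marques--Neves \cite{KMN} excluded that alternative for $n\leq6$, and Ram\'{\i}rez-Luna \cite{RL} excluded it for $n\geq 7$. Bellettini \cite{B} proved multiplicity one for the Allen--Cahn construction. Chodosh--Liokumovich--Spolaor \cite{CLS} used nested sweepouts to find a min-max hypersurface of index at most one without any curvature assumption. The purpose of this paper is to give a much shorter proof of the result of \cite{Z17}.

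\medskip
We use the same class of hypersurfaces as \cite{Z17}. A \emph{singular minimal hypersurface} is a smooth embedded hypersurface $\Si\subset M$ of finite area $|\Si|=\mH^n(\Si)$ with the following properties: $\Si$ is the regular part of its closure; the set $\sing\Si=\oS\setminus\Si$ has Hausdorff dimension at most $n-7$ (it is empty if $n<7$); and the varifold $[\Si]$ is stationary in $M$. Let $\mS$ be the set of connected singular minimal hypersurfaces all of whose tangent cones have multiplicity one. The last condition is the standing convention of \cite{Z17}, and min-max hypersurfaces satisfy it (\S\ref{ss:existence}). Put
\[
k(\Si)=\begin{cases}1&\text{if $\Si$ is orientable,}\\ 2&\text{otherwise,}\end{cases}
\qquad\qquad A_M=\inf_{\Si\in\mS}k(\Si)\,|\Si| .
\]

\begin{theorem}\label{main}
If $\Ric_g>0$, then every min-max hypersurface $\Si$ of $\Pi_M$ is connected, orientable and of multiplicity one. Moreover $\Ind(\Si)=1$ and $|\Si|=A_M$.
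\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{Z17} states that either this conclusion holds, or $\Si$ is non-orientable, stable and of multiplicity two, with $2|\Si|=A_M$. Theorem \ref{main} therefore contains it, together with the refinement in \cite{KMN,RL}. Only the proof is new.
\end{remark}

Let $\C(M)$ denote the sets of finite perimeter in $M$, modulo null sets, and let $P$ denote perimeter. A \emph{sweepout} is a path $\{\Om_x\}_{x\in[0,1]}$ in $\C(M)$ from $\emptyset$ to $M$ that is continuous for the distance $\vol(E\triangle F)$. We keep Zhou's overall plan, which is to compare the width with sweepouts built from the distance function to a minimal hypersurface. The difficulty is that the width is defined by discrete families that are fine in the mass norm. The comparison needs the following form of Zhou's discretization theorem, which holds without any curvature assumption.

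\begin{theorem}\label{disc}
Every sweepout satisfies $\bL(\Pi_M)\leq\sup_xP(\Om_x)$.
\end{theorem}

Discretization occupies more than half of \cite{Z17}. The proof there extends the method of Pitts \cite{P81} and Marques--Neves \cite{MN12}. It argues by contradiction with varifold limits, deforms currents to cones at points where mass concentrates, and builds homotopies by induction over skeleta. We replace all of this by three short, explicit lemmas, and we quote no interpolation theorem. Their starting point is that a set can be removed from a small ball gradually, at a cost no greater than the area of a small sphere, however much perimeter the ball contains. To pass from one set to a nearby one, we empty and refill small balls one at a time, beginning with those where the exchange lowers the perimeter. The homotopy between two discrete sweepouts is then given by one formula, \eqref{homotopy}.

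The rest of the argument also becomes shorter. A single second variation formula yields both the index bound and the inequality $\bL(\Pi_M)<2|\Si|$ for all $\Si\in\mS$. This inequality forces connectedness and multiplicity one. So we need no Frankel theorem for singular hypersurfaces and no index theory for non-orientable ones. Of the even multiplicity statement \cite[Proposition 4.8]{Z17}, only the case of multiplicity one remains, and we prove it using Allard's theorem.

Several ideas come from earlier work. Exchanging nearby cycles piece by piece along good slices goes back to Almgren and Pitts. The version closest to \eqref{exchange}, with the same kind of mass bound, is due to Guth--Liokumovich \cite[\S2]{GL}; there the differences of consecutive cycles are made to have small support, while we need small mass. The area of a small sphere is also used as an error bound in Zhou's cone construction. The distance family and Lemma \ref{basic} are from \cite{Z17}, which credits part (a) of that lemma to an idea of Gromov. The deformation in \S\ref{ss:or} follows \cite{MN11,Z15,Z17}. Opening a hole in a doubled hypersurface is the idea of \cite{KMN,RL}, and our use of capacity for this is close to \cite{B}. Proposition \ref{orient} uses Pitts's replacements, as does \cite[\S6]{Z15}. All these steps are proved below.

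Section \ref{s:prelim} collects preliminary facts, and Section \ref{s:family} constructs the sweepouts. Section \ref{s:AP} states the min-max theorem and treats orientability. Theorem \ref{disc} is proved in Section \ref{s:disc}, and Theorem \ref{main} in Section \ref{s:proof}.

\section{Preliminary results}\label{s:prelim}

\subsection{Notation and standard tools}

We write $\Z_n(M)$ for the integral $n$-cycles in $M$, and $\M$ and $\F$ for the mass and the flat norm. A current $T$ has mass measure $\|T\|$ and associated varifold $[T]$. The current of a set or an oriented hypersurface $E$ is $[[E]]$. Balls $B_r(p)$ are open, and $B_0(p)=\emptyset$. We use freely the compactness, slicing, constancy, monotonicity and Allard regularity theorems, as presented in \cite{Si83}.

For $u\in BV(M)$ let $\|u\|_{BV}=\int_M|u|+|Du|(M)$. If $u$ is integer valued, then $|Du|(M)$ is the mass of the cycle $\partial(u[[M]])$. If $O\subset M$ is a smooth domain and $u^*$ is the inner trace of $u$ on $\partial O$, then by \cite[\S\S3.7--3.8]{AFP}
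\begin{equation}\label{trace}
|D(u\one_O)|(M)=|Du|(O)+\int_{\partial O}|u^*|\,d\mH^n,
\qquad \int_{\partial O}|u^*|\,d\mH^n\leq C_O\|u\|_{BV}.
\end{equation}
In particular, multiplication by $\one_O$ is a bounded operator on $BV(M)$. Also, every open set $E$ satisfies $P(E)\leq\mH^n(\partial E)$ \cite[Proposition 3.62]{AFP}.

\subsection{Singular hypersurfaces in positive Ricci curvature}

Here and in Section \ref{s:family} we assume $\Ric_g\geq\ka g$ with $\ka>0$. For functions $u,v$ on $\Si\in\mS$, at least one of them compactly supported, set
\[
Q(u,v)=\int_\Si\langle\nabla u,\nabla v\rangle-\big(|A|^2+\Ric(\nu,\nu)\big)uv .
\]
Here $A$ is the second fundamental form and $\nu$ is a local unit normal, whose sign does not matter. Since $M$ is oriented, $\Si$ is orientable exactly when $\nu$ can be chosen globally. In that case $\Ind(\Si)$ is the supremum of the dimensions of subspaces of $C^\infty_c(\Si)$ on which $Q$ is negative definite. Equivalently, it is the supremum of the Dirichlet indices of smooth domains in $\Si$.

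\begin{lemma}\label{basic}
Let $\Si\in\mS$.
\begin{itemize}
\item[(a)] If $x\notin\oS$, then every point of $\oS$ nearest to $x$ lies in $\Si$.
\item[(b)] If $\Si$ is orientable, then some union $\Om$ of components of $M\setminus\oS$ lies on exactly one side of $\Si$ near each point of $\Si$.
\item[(c)] If $\Si$ is orientable, then $\Ind(\Si)\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) At a nearest point, $\oS$ touches a small ball from the outside, so its tangent cones lie in a half-space. A stationary cone in a half-space is supported in the boundary hyperplane \cite[36.5, 36.6]{Si83}. Its multiplicity is one, so the point is regular by Allard's theorem.

(b) The flat $(n-1)$-chain $\partial[[\Si]]$ is supported in the $\mH^{n-1}$-null set $\sing\Si$, so it vanishes \cite[4.1.20]{F}. By Myers's theorem $\pi_1(M)$ is finite, and hence $H_n(M;\mathbb Z)\cong H^1(M;\mathbb Z)=0$. Thus $[[\Si]]=\partial(u[[M]])$ for an integer-valued function $u$. This function is locally constant off $\oS$ and jumps by one across $\Si$. As $\Si$ is connected, its two values along $\Si$ are fixed integers $j$ and $j+1$. Take $\Om=\{u>j\}\setminus\oS$.

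(c) Cover $\sing\Si$ by finitely many balls $B_{r_i}(p_i)$ with $\sum r_i^{n-2}$ arbitrarily small. Choose $f_i:M\to[0,1]$ equal to $0$ on $B_{r_i}(p_i)$ and to $1$ off $B_{2r_i}(p_i)$, with $|\nabla f_i|\leq2/r_i$. Let $f=\min_if_i$, or $f=1$ if $\sing\Si=\emptyset$. By monotonicity, $\int_\Si|\nabla f|^2\leq C\sum r_i^{n-2}$ and $\int_\Si f^2\geq|\Si|-C\sum r_i^n$. Hence $Q(f,f)<0$ for a suitable cover, and we may smooth $f$.
\end{proof}

\section{Min-max families}\label{s:family}

Fix $\Si\in\mS$ and write $k=k(\Si)$. This section proves the following.

\begin{proposition}\label{family}
There is a sweepout with $\sup_xP(\Om_x)\leq k|\Si|$. Unless $\Si$ is orientable and of index one, there is a sweepout with $\sup_xP(\Om_x)<k|\Si|$.
\end{proposition}

\subsection{The distance family and its perturbation}

If $\Si$ is orientable, take $\Om$ from Lemma \ref{basic}(b). Let $d=-\dist(\cdot,\oS)$ on $\Om$ and $d=\dist(\cdot,\oS)$ elsewhere, and let $\tilde\Si$ be the set of unit normals of $\Si$ pointing out of $\Om$. If $\Si$ is non-orientable, let $d=\dist(\cdot,\oS)$ and let $\tilde\Si$ be the set of all unit normals. In both cases $\tilde\Si$ is a $k$-sheeted cover of $\Si$. We claim that
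\begin{equation}\label{HK}
\mH^n(\{d=t\})\leq k|\Si|\,e^{-\ka t^2/2}\qquad\text{for all }t.
\end{equation}
The argument is that of Heintze--Karcher \cite{HK}. We may assume $t\neq0$. By Lemma \ref{basic}(a), each point of $\{d=t\}$ equals $\exp(t\xi)$ for some $\xi\in\tilde\Si$ whose geodesic minimizes the distance to $\oS$ up to time $t$. Such a geodesic has no focal point before time $t$. So the Jacobian $J(r)$ of $\xi\mapsto\exp(r\xi)$ is positive for $r$ strictly between $0$ and $t$, and the Riccati equation gives $(\log J)''\leq-\ka$ there. Also $J(0)=1$, and $J'(0)=0$ by minimality. Thus $J(t)\leq e^{-\ka t^2/2}$, and the area formula gives \eqref{HK}.

In particular, all level sets of $d$ have volume zero. The sets
\[
\Om_t=\{d<t\},\qquad |t|\leq\operatorname{diam}(M)+1,
\]
therefore form a sweepout after reparametrization, and $P(\Om_t)\leq k|\Si|e^{-\ka t^2/2}$. This proves the first assertion of Proposition \ref{family}.

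Now let $\vp\in C_c^\infty(\Si)$, and choose an open set $\Si'\Subset\Si$ containing $\spt\vp$. Let $N$ be a normal tube over $\Si'$, with projection $\pi:N\to\Si'$, so thin that the distance to $\oS$ is realized along its fibers. For $(t,s)$ near $(0,0)$ define
\[
\Om_{t,s}=(\Om_t\setminus N)\cup\{x\in N:\ d(x)<t+s\vp(\pi(x))\}.
\]
These sets are open, vary continuously in volume, and agree with $\Om_t$ outside a compact subset of $N$. Also $\Om_{t,0}=\Om_t$.

Let $G(t,s)$ be the area of the immersion $\xi\mapsto\exp((t+s\vp)\xi)$ of the part of $\tilde\Si$ over $\Si'$. If $\Si$ is non-orientable, assume that $t>0$ and $t+s\vp\geq0$. The boundary of $\Om_{t,s}$ lies in the union of $\{d=t\}\setminus N$ and the image of this immersion. Moreover $\mH^n(\{d=t\}\cap N)=G(t,0)$. So \eqref{HK} gives
\begin{equation}\label{bound}
P(\Om_{t,s})\leq b(t,s):=k|\Si|e^{-\ka t^2/2}-G(t,0)+G(t,s).
\end{equation}
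The function $b$ is smooth near the origin. By the first and second variation formulas,
\begin{equation}\label{taylor}
\frac{b(t,s)}{k}=|\Si|-\frac{\ka|\Si|}{2}\,t^2+Q(1,\vp)\,ts+\frac{Q(\vp,\vp)}{2}\,s^2+O(|t|^3+|s|^3).
\end{equation}
It remains to choose $\vp$ and a path in the $(t,s)$-plane.

\subsection{Orientable case}\label{ss:or}

Suppose that $\Ind(\Si)\neq1$. By Lemma \ref{basic}(c), $Q$ is negative definite on a two-dimensional subspace of $C_c^\infty(\Si)$. This subspace contains some $\vp\neq0$ with $Q(1,\vp)=0$. By \eqref{taylor}, $b(t,s)\leq k|\Si|-c(t^2+s^2)$ near the origin, for some $c>0$. Follow the $t$-axis, but go around the origin along a small half circle. The perimeters in the resulting sweepout have supremum less than $k|\Si|$.

\subsection{Non-orientable case}

Since $n\geq2$, points of $\Si$ have zero capacity. So there are smooth functions $0\leq\vp\leq1$ of arbitrarily small $W^{1,2}$ norm, supported in a fixed compact subset of $\Si$, each equal to $1$ on some open disc $D$. Fix one with $|Q(1,\vp)|+\frac12|Q(\vp,\vp)|\leq\ka|\Si|/4$. By \eqref{taylor} there are $c,\tau>0$ such that
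\[
b(t,s)\leq2|\Si|-ct^2\qquad\text{for }0<t\leq\tau,\quad -t\leq s\leq0 .
\]
The set $\Om_{t,-t}$ misses the open set $\pi^{-1}(D)$. So when $s=-t$, the two sheets over $D$ are not part of the boundary, and we may subtract $2|D|$ from the bound \eqref{bound}. Starting from $\Om_{0,0}=\emptyset$, concatenate the following three paths:
\[
\begin{array}{lll}
\Om_{t,-t}, & 0\leq t\leq\tau, & \text{on which } P\leq2|\Si|-2|D|;\\[3pt]
\Om_{\tau,s}, & -\tau\leq s\leq0, & \text{on which } P\leq2|\Si|-c\tau^2;\\[3pt]
\Om_t, & \tau\leq t\leq\operatorname{diam}(M)+1, & \text{on which } P\leq2|\Si|e^{-\ka\tau^2/2}.
\end{array}
\]
This completes the proof of Proposition \ref{family}.\qed

\section{Almgren--Pitts theory}\label{s:AP}

No curvature assumption is made in this section or the next.

\subsection{Homotopy sequences and the width}

We recall the definitions of \cite[4.1]{P81}, as used in \cite[\S4]{Z17}. Let $I_j=\{0,3^{-j},2\cdot3^{-j},\dots,1\}$, and let $\n(l,j):I_l\to I_j$ be the nearest point map. The \emph{fineness} of a map from $I_j$ or $I_j\times I_j$ to $\Z_n(M)$ is the largest mass of the difference of its values at two adjacent vertices.

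Consider maps $\phi:I_j\to\Z_n(M)$ and $\phi':I_{j'}\to\Z_n(M)$ that vanish at $0$ and $1$. They are \emph{homotopic with fineness $\ep$} if, for some $l\geq j,j'$, there is a map $\psi:I_l\times I_l\to\Z_n(M)$ of fineness at most $\ep$ with
\[
\psi(0,\cdot)=\phi\circ\n(l,j),\qquad\psi(1,\cdot)=\phi'\circ\n(l,j'),\qquad\psi(\cdot,0)=\psi(\cdot,1)=0 .
\]
A \emph{$(1,\M)$-homotopy sequence} is a sequence $\{\phi_i\}$ of such maps for which $\sup_{i,x}\M(\phi_i(x))<\infty$ and $\phi_i$ is homotopic to $\phi_{i+1}$ with fineness $\ep_i\to0$. Two sequences are homotopic if their $i$-th terms are homotopic with fineness tending to zero. The definitions place no mass bound on the homotopies.

For large $i$, each difference $T$ of consecutive values of $\phi_i$ bounds a unique integral current of mass $\F(T)$, called its \emph{isoperimetric choice}. The sum of these currents is an $(n+1)$-cycle, whose homology class is eventually independent of $i$. This defines Almgren's isomorphism from the homotopy classes of sequences to $H_{n+1}(M;\mathbb Z)$; see \cite{AF62} and \cite[4.6]{P81}. The class $\Pi_M$ is the preimage of $[[M]]$, and
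\[
\bL(\Pi_M)=\inf_{\{\phi_i\}\in\Pi_M}\ \limsup_{i\to\infty}\ \max_x\M(\phi_i(x)).
\]

\subsection{The min-max hypersurface}\label{ss:existence}

\begin{definition}\label{am}
Let $U\subset M$, $\de>0$ and $T\in\Z_n(M)$. A cycle is \emph{$(U,\de)$-reachable from $T$} if it is the last term of a finite sequence $T=T^0,T^1,\dots,T^l$ in $\Z_n(M)$ with
\[
\spt(T^j-T)\subset U,\qquad\F(T^j-T^{j-1})\leq\de,\qquad\M(T^j)\leq\M(T)+\de .
\]
A varifold $V$ is \emph{almost minimizing} in an open set $U$ if there are $T_i\in\Z_n(M)$, $\de_i>0$ and $\ep_i\to0$ such that $[T_i]\to V$ and every cycle $(U,\de_i)$-reachable from $T_i$ has mass at least $\M(T_i)-\ep_i$.
\end{definition}

\begin{theorem}[Almgren--Pitts {\cite[4.10, 7.12]{P81}}, Schoen--Simon {\cite[Theorem 4]{SS81}}]\label{AP}
There is a stationary varifold $V$ of mass $\bL(\Pi_M)>0$ with the following property: each $p\in M$ has a radius $r>0$ such that $V$ is almost minimizing in $B_r(p)\setminus\overline{B_s(p)}$ for all $0<s<r$. Every such $V$ is a finite sum $\sum_i m_i[\Si_i]$, where the $m_i$ are positive integers and the $\Si_i$ are singular minimal hypersurfaces with disjoint connected closures.
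\end{theorem}

In Theorem \ref{main}, a min-max hypersurface means any such $V$. Pitts's definition of almost minimizing also allows the $T_i$ to have boundary outside $U$. His proof of \cite[4.10]{P81} deforms the closed cycles of a homotopy sequence, and it gives the property with closed cycles, as stated here. This is pointed out in \cite[\S6]{Z15}.

Each $\Si_i$ belongs to $\mS$, by two theorems of Ilmanen on stationary hypersurfaces whose singular set has dimension less than $n-2$. If the closure of such a hypersurface is connected, then so is its regular part \cite[Theorem A]{I96}. If it is stable near a point, then its tangent cones there have multiplicity one \cite[Theorem B]{I96}. The second theorem applies because $V$ is stable wherever it is almost minimizing \cite[3.3]{P81}. It is therefore stable in $B_r(p)\setminus\{p\}$, and hence in $B_r(p)$, since a point has zero capacity.

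\subsection{Orientation in multiplicity one}

\begin{proposition}\label{orient}
Let $\Si\in\mS$. If $[\Si]$ is almost minimizing in an open set $U$ that meets $\Si$, then $\Si$ is orientable.
\end{proposition}

\begin{proof}
We will construct a nonzero integral cycle supported in $\oS$. Fix $p\in\Si\cap U$. Shrink $U$ so that $\oS\cap U$ is the zero set of a smooth signed distance function $h$. Let $K=\overline{B_r(p)}\subset U$, where $r$ is a small radius, fixed in Step 2, that depends only on the geometry near $p$. Take $T_i,\de_i,\ep_i$ as in Definition \ref{am}.

\medskip\noindent\textbf{Step 1: replacement} (cf.\ \cite[3.10, 3.11]{P81}).
Minimize mass among the cycles $(K,\de_i)$-reachable from $T_i$. A minimizing sequence subconverges in the flat norm to a cycle $S_i$. This limit is reachable, by one more step from a late term of the sequence, and so it is a minimizer. Flows of vector fields move cycles continuously in the flat norm. Hence $[S_i]$ is stationary in $B_r(p)$. Passing to a subsequence, let $[S_i]\to V^*$. Then $V^*=[\Si]$ outside $K$.

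We claim that $V^*$ is stationary in $U$, and hence in $M$. Otherwise its first variation is negative along some vector field compactly supported in $U$. By continuity there are $c,t_0>0$ such that, for all large $i$, the flow of this field decreases the mass of $S_i$ at rate at least $c$ during $[0,t_0]$. Sampling the flow finely, we obtain a cycle that is $(U,\de_i)$-reachable from $T_i$ and has mass at most $\M(T_i)-ct_0$. This is impossible once $\ep_i<ct_0$.

\medskip\noindent\textbf{Step 2: $V^*=[\Si]$.}
Let $\varrho=\dist(\cdot,p)$. For a tangent $n$-plane $\sigma$, let $\theta$ be the length of the projection of $\nabla h$ to $\sigma$. By minimality, the smooth function $\tr_\sigma\nabla^2h$ vanishes on the tangent planes of $\Si$. So on a fixed neighborhood of $p$ we have
\[
|\tr_\sigma\nabla^2h|\leq C(|h|+\theta),\qquad\dv_\sigma(\varrho\nabla\varrho)\geq1 .
\]
Put $\Lambda=(C+2)^2$, and take $r\leq1/(2\Lambda)$ so small that $K$ lies in this neighborhood. On $K$, the field $X=h\nabla h+\Lambda h^2\varrho\nabla\varrho$ satisfies
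\[
\dv_\sigma X\geq\theta^2-(C+1)|h|\theta+(\Lambda-C)h^2\geq h^2 .
\]
Both $X$ and $\dv_\Si X$ vanish along $\Si$. Since $V^*=[\Si]$ outside $K$, cutting off $X$ in $U\setminus K$ contributes nothing to the first variation. Stationarity now gives $\int_Kh^2\,d\|V^*\|\leq0$. Thus $V^*$ is supported in $\oS$, and $V^*=[\Si]$ by the constancy theorem for stationary varifolds \cite[41.1]{Si83}.

\medskip\noindent\textbf{Step 3: the orientation.}
The integral varifolds $[S_i]$ are stationary in $B_r(p)$ and converge there to a smooth hypersurface of multiplicity one. By Allard's theorem, in a fixed neighborhood of $p$ they are eventually graphs of multiplicity one over a disc in $\Si$, converging in $C^1$. Since $\partial S_i=0$, the current $S_i$ is one of the two orientations of this graph. So a subsequence of $S_i$ converges to an integral cycle $S$ that is supported in $\oS$ and is nonzero near $p$.

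By the constancy theorem for currents, on each oriented coordinate disc of $\Si$ the cycle $S$ is an integer multiple of that disc. The absolute value of this integer is locally constant and $\Si$ is connected, so the integer never vanishes. Hence $S$ orients $\Si$.
\end{proof}

\section{Discretization of sweepouts}\label{s:disc}

A \emph{$\de$-chain} is a finite sequence $E_0,\dots,E_l$ in $\C(M)$ with $\|\one_{E_j}-\one_{E_{j-1}}\|_{BV}\leq\de$ for all $j$. After repeating its last term, a $\de$-chain from $\emptyset$ to $M$ can be indexed by some grid $I_j$. Its \emph{boundary map} $x\mapsto\partial[[E_x]]$ then has fineness at most $\de$ and vanishes at $0$ and $1$.

\subsection{Three lemmas}

For $\de>0$ fix $\rho(\de)>0$, smaller than the injectivity radius, such that
\[
\vol(B_r(p))+\mH^n(\partial B_r(p))\leq\de/4\qquad\text{for all }p\in M,\ r\leq\rho(\de).
\]

\begin{lemma}[Emptying a ball]\label{ball}
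Let $p\in M$ and $\rho=\rho(\de)$, and write $B_r=B_r(p)$.
\begin{itemize}
\item[(a)] If $u\in BV(M)$ is bounded and $0\leq r\leq\rho$, then $|D(u\one_{M\setminus B_r})|(M)\leq|Du|(M)+\de\sup|u|$.
\item[(b)] Given finitely many $u\in BV(M)$ with $|u|\leq1$, there are radii $0=r_0<\dots<r_l=\rho$ such that $\|u\one_{B_{r_j}\setminus B_{r_{j-1}}}\|_{BV}\leq\de$ for each of these $u$ and each $j$.
\end{itemize}
In particular, every $E\in\C(M)$ is joined to $E\setminus B_\rho$ by a $\de$-chain with perimeters at most $P(E)+\de$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{trace}. For (b), note that $\mu=\sum_u|Du|$ is a finite measure with $\mu(\{p\})=0$. Choose the radii so that each open annulus $\{r_{j-1}<\dist(\cdot,p)<r_j\}$ has $\mu$-measure at most $\de/2$. The volume of such an annulus and the area of its boundary add up to at most $\de/2$, so \eqref{trace} gives (b). For the last assertion, take $u=\one_E$ and the sets $E\setminus B_{r_j}$.
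\end{proof}

\begin{lemma}[Joining nearby sets]\label{join}
For each $\de>0$ there is $\eta>0$ such that any $E,F\in\C(M)$ with $\vol(E\triangle F)\leq\eta$ are joined by a $\de$-chain with perimeters at most $\max\{P(E),P(F)\}+2\de$.
\end{lemma}

\begin{proof}
Let $\rho=\rho(\de)$. Cover $M$ by balls $B_{\rho/2}(p_1),\dots,B_{\rho/2}(p_N)$, and put $\eta=\de\rho/(4N)$. The current $R=[[F]]-[[E]]$ has mass at most $\eta$. For $r\in(\rho/2,\rho)$ and $0\leq i\leq N$, set
\[
U_i=\bigcup_{1\leq j\leq i}B_r(p_j),\qquad S_i=\partial(R\lc U_i)-(\partial R)\lc U_i .
\]
Then $S_0=0$. For $i\geq1$, $S_i$ is the slice of $R$ at level $r$ by the $1$-Lipschitz function $\min_{j\leq i}\dist(\cdot,p_j)$, so $\int_{\rho/2}^\rho\M(S_i)\,dr\leq\eta$ \cite[28.5]{Si83}. Fix $r$ with $\sum_i\M(S_i)\leq2N\eta/\rho=\de/2$.

The cells $Z_i=U_i\setminus U_{i-1}\subset B_\rho(p_i)$ partition $M$. For $J\subset\{1,\dots,N\}$ let $Z_J=\bigcup_{i\in J}Z_i$ and $E_J=(E\setminus Z_J)\cup(F\cap Z_J)$. Since $[[E_J]]=[[E]]+R\lc Z_J$, we have
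\[
\partial[[E_J]]=(\partial[[E]])\lc(M\setminus Z_J)+(\partial[[F]])\lc Z_J+\sum_{i\in J}(S_i-S_{i-1}).
\]
Taking masses gives
\begin{equation}\label{exchange}
P(E_J)\leq P(E)+\sum_{i\in J}a_i+\de,\qquad\text{where }a_i=\|\partial[[F]]\|(Z_i)-\|\partial[[E]]\|(Z_i).
\end{equation}
Starting from $J=\emptyset$, add the indices one at a time, taking those with $a_i\leq0$ first. The sum in \eqref{exchange} first decreases from $0$ and then increases to $P(F)-P(E)$. So we pass from $E$ to $F$ through sets of perimeter at most $\max\{P(E),P(F)\}+\de$.

Two consecutive sets in this list agree outside one ball $B_\rho(p_i)$. Emptying that ball by Lemma \ref{ball} joins both of them to the same set, by $\de$-chains that add at most $\de$ to the perimeter. Follow the first chain forwards and the second backwards.
\end{proof}

\begin{lemma}[Fine chains are homotopic]\label{hom}
For each $\ep>0$ there is $\de>0$ such that the boundary maps of any two $\de$-chains from $\emptyset$ to $M$ are homotopic with fineness $5\ep$.
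\end{lemma}

\begin{proof}
Let $\rho=\rho(\ep)$, and cover $M$ by balls $B_\rho(p_1),\dots,B_\rho(p_N)$. Let $\chi_i=\prod_{j\leq i}\one_{M\setminus B_\rho(p_j)}$, so that $\chi_0=1$ and $\chi_N=0$. By \eqref{trace} there is $C\geq1$ with $\|\chi_iu\|_{BV}\leq C\|u\|_{BV}$ for all $i$ and $u$. Put $\de=\ep/C$.

Let $\{E_a\}$ and $\{F_b\}$ be the two chains. For each $i\geq1$, apply Lemma \ref{ball}(b) at $p_i$, with $\ep$ in place of $\de$, to all the functions $\chi_{i-1}(\one_{E_a}-\one_{F_b})$. As $r$ runs through the resulting radii, the function $\chi_{i-1}\one_{M\setminus B_r(p_i)}$ goes from $\chi_{i-1}$ to $\chi_i$. Concatenating over $i$ gives a finite list of indicator functions that goes from $1$ to $0$.

Choose $l$ large and index this list as $\{\zeta_y\}_{y\in I_l}$, repeating its last term. Index both chains by $I_l$ through the nearest point maps; they remain $\de$-chains. Define
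\begin{equation}\label{homotopy}
u_{y,x}=\one_{F_x}+\zeta_y\,(\one_{E_x}-\one_{F_x}),\qquad\psi(y,x)=\partial\big(u_{y,x}[[M]]\big).
\end{equation}
We have $u_{0,x}=\one_{E_x}$, $u_{1,x}=\one_{F_x}$, $u_{y,0}=0$ and $u_{y,1}=1$. So $\psi$ has the required boundary values.

By the choice of radii, one step in $y$ changes $u_{y,x}$ by at most $\ep$ in the $BV$ norm. One step in $x$ changes $\one_{E_x}-\one_{F_x}$ by a function $v$ with $\|v\|_{BV}\leq2\de$ and $|v|\leq2$. If $\zeta_y=\chi_{i-1}\one_{M\setminus B_r(p_i)}$, then Lemma \ref{ball}(a) gives
\[
\|\zeta_yv\|_{BV}\leq\|\chi_{i-1}v\|_{BV}+2\ep\leq2C\de+2\ep=4\ep .
\]
So this step changes $u_{y,x}$ by at most $\de+4\ep\leq5\ep$.
\end{proof}

\subsection{Proof of Theorem \ref{disc}}

We may assume that $L=\sup_xP(\Om_x)$ is finite. Choose a decreasing sequence $\de_i\to0$ such that Lemma \ref{hom} holds with $\ep=1/i$ and $\de=\de_i$. By uniform continuity, we can sample the sweepout so finely that Lemma \ref{join}, with $\de=\de_i$, applies to each pair of consecutive samples. This gives a $\de_i$-chain from $\emptyset$ to $M$ with perimeters at most $L+2\de_i$. Let $\phi_i$ be its boundary map. By Lemma \ref{hom}, $\{\phi_i\}$ is a $(1,\M)$-homotopy sequence.

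Let $E,E'$ be consecutive sets in the $i$-th chain, with $i$ large. The current $[[E']]-[[E]]$ and the isoperimetric choice for its boundary both have mass at most $\de_i$. By the constancy theorem they differ by an integer multiple of $[[M]]$, so they coincide once $2\de_i<\vol(M)$. The sum of the isoperimetric choices therefore telescopes to $[[M]]$. Thus $\{\phi_i\}\in\Pi_M$, and $\bL(\Pi_M)\leq L$.\qed

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{family} and Theorem \ref{disc}, every $\Si\in\mS$ satisfies
\begin{equation}\label{final}
\bL(\Pi_M)\leq k(\Si)|\Si|,\quad\text{with equality only if $\Si$ is orientable and }\Ind(\Si)=1 .
\end{equation}
In particular $\bL(\Pi_M)\leq A_M$, and $\bL(\Pi_M)<2|\Si|$ for all $\Si\in\mS$.

Let $V=\sum_im_i[\Si_i]$ be as in Theorem \ref{AP}. Each $\Si_i$ lies in $\mS$, so its area is more than half the mass of $V$. Hence $\sum_im_i=1$. That is, $V=[\Si]$ for a single $\Si\in\mS$, and $|\Si|=\bL(\Pi_M)$. Applying Proposition \ref{orient} in a small annulus centered at a point of $\Si$, we see that $\Si$ is orientable. Therefore
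\[
A_M\leq|\Si|=\bL(\Pi_M)\leq A_M .
\]
So $|\Si|=A_M$, and equality holds in \eqref{final}, which gives $\Ind(\Si)=1$.
\end{proof}

\end{document}
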